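\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newenvironment{poc}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\title{Short proofs for Sperner families with restricted differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a set \(L\) of positive integers, call \(\cF\subseteq2^{[n]}\) \(L\)-differencing when \(\abs{A\setminus B}\in L\) for all distinct \(A,B\in\cF\). Ge, Xu, and Zhao proved that for \(n\ge2k-1\) the largest \([k]\)-differencing families are exactly \(\binom{[n]}{k}\) and \(\binom{[n]}{n-k}\). We give a short proof of this theorem from two observations.
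\begin{enumerate}
\item The probability that a random \(j\)-subset of \(B\) lies in \(A\) is a polynomial in \(j\) of degree \(\abs{B\setminus A}\). This gives the upper bound.
\item In an extremal family, the members containing a given \(k\)-set satisfy the LYM inequality with equality. This determines the family.
\end{enumerate}
We also prove their asymptotic bound for all other sets \(L\) directly, without any theorem on restricted distances.
\end{abstract}

\section{Introduction}
Throughout, \([n]=\{1,\ldots,n\}\), and \(\binom{X}{j}\) is the family of \(j\)-element subsets of \(X\). By Sperner's theorem~\cite{S}, the antichains of maximum size in \(2^{[n]}\) are exactly \(\binom{[n]}{\lfloor n/2\rfloor}\) and \(\binom{[n]}{\lceil n/2\rceil}\). This note concerns antichains whose differences take only a few sizes.

For a set \(L\) of \(s\) positive integers, we say that \(\cF\subseteq2^{[n]}\) is \emph{\(L\)-differencing} when \(\abs{A\setminus B}\in L\) for all distinct \(A,B\in\cF\). Such a family is an antichain. Frankl~\cite{F85} bounded its size by \(\sum_{i=0}^{s}\binom{n}{i}\) and suggested that the last term alone should suffice.

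\begin{conj}[\cite{F85}]\label{conj:frankl}
If \(\abs{L}=s\) and \(n\) is large in terms of \(L\), then an \(L\)-differencing family in \(2^{[n]}\) has at most \(\binom{n}{s}\) members.
\end{conj}

The conjecture follows from two theorems of Ge, Xu, and Zhao~\cite{GXZ}. They deduce the first from bounds on families with restricted Hamming distances, due to Delsarte~\cite{Delsarte} and to Dong, Gao, Liu, Ouyang, and Zhou~\cite{DGLOZ}.

\begin{theorem}[\cite{GXZ}]\label{thm:noninterval}
Fix a set \(L\ne[s]\) of \(s\) positive integers. As \(n\to\infty\), every \(L\)-differencing family \(\cF\subseteq2^{[n]}\) satisfies
\[
\abs{\cF}\le\left(\frac{s}{s+1}+o_{L}(1)\right)\binom{n}{s}.
\]
\end{theorem}

For \(L=[k]\), the bound \(\binom{n}{k}\) had been obtained by Frankl~\cite{F17} for \(n\ge k(k+2)\), and by Gao, Liu, and Xu~\cite{GLX} for large \(n\) with a polynomial argument. The main theorem of~\cite{GXZ} gives the optimal range of \(n\) and the extremal families.

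\begin{theorem}[\cite{GXZ}]\label{thm:main}
For \(k\ge1\) and \(n\ge2k-1\), every \([k]\)-differencing family \(\cF\subseteq2^{[n]}\) satisfies \(\abs{\cF}\le\binom{n}{k}\). The families attaining this bound are exactly \(\binom{[n]}{k}\) and \(\binom{[n]}{n-k}\).
\end{theorem}

A \([k]\)-differencing family has VC-dimension at most \(k\). Ge, Wang, Xu, and Zhang~\cite{GWXZ} have since reached the same conclusion for all antichains of VC-dimension at most \(k\), where \(k\ge3\), but only for large \(n\). The proof in~\cite{GXZ} is the only earlier one we know for the full range. It lifts small sets by Hall's theorem, and then constructs and evaluates a homogeneous polynomial in \(n\) variables for each member. For equality, it extracts two bijections from determinants, applies the equality case of Katona's intersecting shadow theorem~\cite{Katona} in two separate cases, and finally undoes the lifting.

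Our main purpose is to give a simpler proof of Theorem~\ref{thm:main}, in Section~\ref{sec:main}. It quotes only Sperner's theorem and the LYM inequality, and it has two new steps. The first, Lemma~\ref{lem:average}, is an identity between two polynomials in one variable, which holds because both have degree at most \(k\) and they agree at \(0,1,\ldots,k\). It replaces the construction and evaluation of the homogeneous polynomials. The second, Claim~\ref{clm:weight}, is a double count which shows that the top level of an extremal family is closed under exchanging \(k\) points. It replaces the bijections, Katona's theorem and the case analysis. No lifting is needed.

Several ingredients are borrowed. From~\cite{GXZ} we keep the triangular rank argument with members ordered by size, the passage to complements, and the observation~\eqref{eq:local}. The shadow bound in Proposition~\ref{prop:shadow} is also implicit there; see Remark~\ref{rmk:comparison}. For uniform families that bound is Katona's, and proving it by linear independence is classical; see~\cite[Section~3]{FF}. Treating the small members apart from the shadow of the large ones is a reduction used by Zhao and Ge~\cite[Section~4]{ZG} for the VC-dimension problem, with symmetric chains where we use the LYM inequality.

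Section~\ref{sec:noninterval}, which is independent of Section~\ref{sec:main}, proves Theorem~\ref{thm:noninterval} from scratch. It combines the padding idea of~\cite{GXZ} with a branching argument in the style of Erd\H{o}s and Lov\'asz~\cite{EL}. The resulting product bound is of the type found by Deza, Erd\H{o}s, and Frankl~\cite{DEF} (see~\cite{DGLOZ} for distances), and we claim no novelty for the estimate itself.

\section{Proof of Theorem~\ref{thm:noninterval}}\label{sec:noninterval}

The \emph{distance} between sets \(X\) and \(Y\) is \(\abs{X\triangle Y}\), and the \emph{diameter} of a family is the largest distance between its members. Translating a family by a set \(K\), that is, replacing every member \(X\) by \(X\triangle K\), preserves all distances.

\begin{lemma}\label{lem:diameter}
Let \(\ell\ge1\) be an integer, and let \(\cA\subseteq2^{[N]}\) have diameter at most \(2\ell\). Suppose that every subfamily of diameter less than \(2\ell\) has at most \(M\) members. Then \(\abs{\cA}\le(N/\ell+C_{\ell})M\), where \(C_{\ell}=(2\ell+1)(2\ell)^{\ell+1}\).
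\end{lemma}

\begin{proof}
Suppose first that some \(K\subseteq[N]\) is within distance \(\ell\) of all members. After translating, all members have size at most \(\ell\). By hypothesis, at most \(M\) of them have size less than \(\ell\), and at most \(M\) contain any given point. Hence \(\abs{\cA}\le M+NM/\ell\).

Now suppose that there is no such set. Translate so that \(\varnothing\in\cA\); then all members have size at most \(2\ell\). Fix \(m\in\{0,\ldots,2\ell\}\), and let \(d(K)\) count the members of size \(m\) containing \(K\). If \(\abs{K}>m-\ell\), these members have diameter less than \(2\ell\), so \(d(K)\le M\). If \(\abs{K}\le m-\ell\), choose \(X\in\cA\) with \(\abs{X\triangle K}>\ell\). Every member \(Y\supseteq K\) of size \(m\) meets \(X\setminus K\), since otherwise \(\abs{X\triangle Y}=\abs{X\triangle K}+\abs{Y\setminus K}>2\ell\). Thus
\[
d(K)\le\sum_{x\in X\setminus K}d(K\cup\{x\}),
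\]
and the sum has at most \(2\ell\) terms. Starting from \(K=\varnothing\) and iterating at most \(\ell+1\) times gives \(d(\varnothing)\le(2\ell)^{\ell+1}M\). Summing over \(m\), we get \(\abs{\cA}\le C_{\ell}M\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noninterval}]
Let \(R\) be the largest size of a member of \(\cF\), and add to each \(A\in\cF\) the first \(R-\abs{A}\) of the points \(n+1,n+2,\ldots\). As \(R-\abs{A}\le\max L\), the new sets lie in \([N]\), where \(N=n+\max L\). The sets obtained from distinct \(A,B\in\cF\) are at distance
\[
\abs{A\triangle B}+\bigl\lvert\abs{A}-\abs{B}\bigr\rvert=2\max\{\abs{A\setminus B},\abs{B\setminus A}\},
\]
which belongs to \(2L=\{2\ell:\ell\in L\}\).

A family in \(2^{[N]}\) with all nonzero distances in \(2L\) has at most \(\prod_{\ell\in L}(N/\ell+C_{\ell})\) members. This is trivial for \(L=\varnothing\), and follows by induction on \(\abs{L}\) from Lemma~\ref{lem:diameter} with \(\ell=\max L\). Therefore
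\[
\abs{\cF}\le\left(\frac{s!}{\prod_{\ell\in L}\ell}+o_{L}(1)\right)\binom{n}{s}.
\]
Since \(L\ne[s]\), we have \(\max L\ge s+1\), so \(\prod_{\ell\in L}\ell\ge(s-1)!\,(s+1)\), as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Write \(A^{c}=[n]\setminus A\). As \(A^{c}\setminus B^{c}=B\setminus A\), taking complements preserves the \([k]\)-differencing property. The level \(\binom{[n]}{k}\) has this property, and hence so does \(\binom{[n]}{n-k}\). For \(n\in\{2k-1,2k\}\) these are the middle levels, and Sperner's theorem gives the result. From now on let \(n>2k\).

We use the LYM inequality, which expresses the fact that a uniformly random maximal chain contains at most one member of an antichain.

\begin{lemma}[LYM inequality, see~\cite{Lubell}]\label{lem:lym}
If \(\cA\) is an antichain of subsets of an \(m\)-element set, then \(\sum_{X\in\cA}\binom{m}{\abs{X}}^{-1}\le1\).
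\end{lemma}

\subsection{The upper bound}

For \(A,B\subseteq[n]\), define
\[
p_{A,B}(t)=\prod_{i=\abs{A\cap B}+1}^{\abs{B}}\left(1-\frac{t}{i}\right),
\]
where an empty product is \(1\). This is a real polynomial of degree \(\abs{B\setminus A}\). For an integer \(0\le j\le\abs{B}\), repeated use of \(\left(1-\frac{j}{i}\right)\binom{i}{j}=\binom{i-1}{j}\) gives \(p_{A,B}(j)\binom{\abs{B}}{j}=\binom{\abs{A\cap B}}{j}\). Thus \(p_{A,B}(j)\) is the probability that a uniformly random \(j\)-subset of \(B\) lies in \(A\).

\begin{lemma}\label{lem:average}
If \(\abs{B\setminus A}\le k\le\abs{B}\), then, as polynomials,
\[
p_{A,B}(t)=\binom{\abs{B}}{k}^{-1}\sum_{T\in\binom{B}{k}}p_{A,T}(t).
\]
\end{lemma}

\begin{proof}
For \(0\le j\le k\), we can sample a uniform \(j\)-subset of \(B\) by choosing a uniform \(k\)-subset \(T\) of \(B\) and then a uniform \(j\)-subset of \(T\). Hence the two sides agree at \(t=0,1,\ldots,k\). Both have degree at most \(k\), so they are equal.
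\end{proof}

We apply this identity at \(t=\abs{A}\). Let \(\partial_{k}\cG\) denote the family of \(k\)-sets contained in some member of \(\cG\).

\begin{prop}\label{prop:shadow}
If \(\cG\subseteq2^{[n]}\) is \([k]\)-differencing and all its members have size at least \(k\), then \(\abs{\cG}\le\abs{\partial_{k}\cG}\).
\end{prop}

\begin{proof}
For \(X\subseteq[n]\), let \(\boldsymbol{v}_{X}=\bigl(p_{A,X}(\abs{A})\bigr)_{A\in\cG}\in\mathbb{R}^{\cG}\). By Lemma~\ref{lem:average}, every \(\boldsymbol{v}_{B}\) with \(B\in\cG\) lies in the span of the vectors \(\boldsymbol{v}_{T}\) with \(T\in\partial_{k}\cG\). It therefore suffices to show that the \(\boldsymbol{v}_{B}\) are linearly independent.

If \(A,B\in\cG\) are distinct and \(\abs{A}\le\abs{B}\), then \(\abs{A\cap B}<\abs{A}\le\abs{B}\), so the factor with \(i=\abs{A}\) gives \(p_{A,B}(\abs{A})=0\). Also \(p_{A,A}=1\). When \(\cG\) is ordered by size, the \(\boldsymbol{v}_{B}\) are thus the columns of a triangular matrix with ones on the diagonal.
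\end{proof}

Now let \(\cF\subseteq2^{[n]}\) be \([k]\)-differencing. Put \(\cG=\{A\in\cF:\abs{A}\ge k\}\) and \(\cA=(\cF\setminus\cG)\sqcup\partial_{k}\cG\). Then \(\cA\) is an antichain, because no member of \(\cF\setminus\cG\) lies in a member of \(\cG\). Its members have size at most \(k\), and \(\binom{n}{j}<\binom{n}{k}\) for \(j<k\). Proposition~\ref{prop:shadow} and Lemma~\ref{lem:lym} give the desired bound:
\begin{equation}\label{eq:bound}
\abs{\cF}\le\abs{\cA}\le\binom{n}{k}\sum_{X\in\cA}\binom{n}{\abs{X}}^{-1}\le\binom{n}{k}.
\end{equation}

\subsection{The extremal families}

Suppose that \(\abs{\cF}=\binom{n}{k}\). Equality throughout~\eqref{eq:bound} forces \(\cA=\binom{[n]}{k}\). That is, all members of \(\cF\) have size at least \(k\), and every \(k\)-set lies in a member. The same holds for the family of complements. Hence all members of \(\cF\) have size at most \(n-k\), and every \(k\)-set is disjoint from a member.

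Let \(T\) be a \(k\)-set, and let \(A,B\in\cF\) satisfy \(T\subseteq A\) and \(T\cap B=\varnothing\). Then \(T\subseteq A\setminus B\), while both \(A\setminus B\) and \(B\setminus A\) have at most \(k\) elements. Consequently
\begin{equation}\label{eq:local}
A\setminus B=T\qquad\text{and}\qquad\abs{A}\ge\abs{B}.
\end{equation}

\begin{claim}\label{clm:weight}
For every \(T\in\binom{[n]}{k}\), the sum \(w(T)=\sum_{A\in\cF,\,A\supseteq T}\binom{\abs{A}}{k}^{-1}\) equals \(1\).
\end{claim}

\begin{poc}
Choose \(B\in\cF\) disjoint from \(T\). By~\eqref{eq:local}, the sets \(A\setminus T\) with \(T\subseteq A\in\cF\) form an antichain of subsets of \(B\), and
\[
\binom{\abs{A}}{k}=\binom{\abs{A}}{\abs{A\setminus T}}\ge\binom{\abs{B}}{\abs{A\setminus T}}.
\]
Lemma~\ref{lem:lym}, applied inside \(B\), gives \(w(T)\le1\). Each member of \(\cF\) contributes exactly \(1\) to \(\sum_{T}w(T)\), so this sum is \(\abs{\cF}=\binom{n}{k}\). Hence \(w(T)=1\) for every \(T\).
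\end{poc}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let \(r\) be the largest size of a member of \(\cF\). If \(r=k\), then \(\cF=\binom{[n]}{k}\), so assume that \(k<r\le n-k\).

Take any \(B\in\cF\) of size \(r\) and any \(k\)-set \(T\subseteq B^{c}\). By~\eqref{eq:local} and the maximality of \(r\), each member containing \(T\) has size \(r\) and equals \((B\setminus S)\cup T\) for some \(S\in\binom{B}{k}\). By Claim~\ref{clm:weight} there are exactly \(\binom{r}{k}\) such members, so every \(S\) occurs. In other words, \emph{replacing any \(k\) points of a member of size \(r\) by any \(k\) points outside it gives another member.}

Two such replacements exchange a single point. Given \(x\in B\) and \(y\in B^{c}\), choose \(k\)-sets \(S\subseteq B\setminus\{x\}\) and \(T\subseteq B^{c}\) with \(y\in T\); this is possible as \(k<r\le n-k\). First replace \(S\) by \(T\), and then replace \((T\setminus\{y\})\cup\{x\}\) by \(S\). We obtain \((B\setminus\{x\})\cup\{y\}\in\cF\).

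Every \(r\)-set can be reached from \(B\) by single exchanges, so \(\cF\) contains \(\binom{[n]}{r}\). Being an antichain, \(\cF\) equals this level. Finally, \(\binom{n}{r}=\binom{n}{k}\) and \(r>k\) give \(r=n-k\).
\end{proof}

\begin{rmk}\label{rmk:comparison}
The link with~\cite{GXZ}, which is not used above, is as follows. If \(\abs{A}=r>k=\abs{T}\) and \(q=\abs{A\cap T}\), then
\[
p_{A,T}(r)=(-1)^{k-q}\,\frac{q!\,(r-q-1)!}{k!\,(r-k-1)!}.
\]
Up to a factor independent of \(T\), these are the coefficients of the homogeneous polynomial \(H_{A}\) of~\cite{GXZ}. Lemma~\ref{lem:average} thus explains why \(H_{A}\) vanishes on the other members of size at least \(\abs{A}\), without computing a coefficient or an alternating sum.
\end{rmk}

\end{document}
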